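\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate}
\usepackage[top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\centering\Large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\centering\large\bfseries}{\thesubsection}{1em}{}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sbH}{\pmb{\mathscr{H}}}
\newcommand{\bE}{\mathbf{E}}
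\newcommand{\bx}{\mathbf{x}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}

\title{\scshape A Short Proof of the Large Deviation Principle\\
for Abstract Wiener Model Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The abstract Wiener model spaces of Chiusole and Friz provide a common setting
for Gaussian rough paths and Gaussian models of regularity structures. Their
central theorem is a Schilder type large deviation principle for the dilated
enhanced measure. We give a short proof of this theorem in full generality.
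Mehler's formula writes the dilated lift as a Gaussian average, and one
application of the Cauchy--Schwarz inequality to that average controls all its
Cameron--Martin shifts at once. The lower bound is then read off from the
Cameron--Martin formula, and the upper bound from Gaussian concentration. The
proof needs no hypercontractivity, exponentially good approximation or
contraction principle, and it does not presuppose Schilder's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Large deviations for Banach valued Gaussian polynomials go back to C.~Borell
\cite{Bor78} and M.~Ledoux \cite{Led90}; see also \cite{MNP92}. They returned
to prominence with rough paths \cite{LQZ02,FV07} and regularity structures
\cite{HW15}, where a Gaussian noise is enhanced by finitely many polynomial
functionals of different degrees. G.~Chiusole and P.~K.~Friz \cite{CF}
axiomatised this situation in the notion of an \emph{abstract Wiener model
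space} (AWMS). Over an abstract Wiener space $(E,\sH,i,\mu)$ one is given a
graded Banach space $\bE$ with dilations $\delta_\eps$, an almost surely defined
lift $\hat\fL:E\to\bE$ with components in finite Wiener--It\^o chaos, and a
skeleton $\fL:\sH\to\bE$. By \cite[Thm.~4.1]{CF}, the laws of
$\delta_\eps\hat\fL$ satisfy a large deviation principle (LDP), in which the
point $\fL(h)$ has cost $\frac12\|h\|_\sH^2$ and all other points have infinite
cost.

The difficulty is that $\hat\fL$ is only measurable, so that Schilder's theorem
cannot simply be pushed forward. Three methods have been used for results of
this kind.

\begin{itemize}
\item (Approximation) Chiusole and Friz, following Hairer--Weber
\cite[Thm.~3.5]{HW15} and Friz--Victoir \cite{FV07}, condition the lift on
finitely many coordinates. They obtain an LDP for each conditioned lift from
Schilder's theorem and an extended contraction principle. They then show by
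vector valued martingale convergence and hypercontractivity that the
approximation is exponentially good, prove that the rate functions converge,
and pass to the limit.

\item (Translation) For $\Psi$ in a single homogeneous chaos of degree $k$,
Borell and Ledoux show that $\eps^k\Psi(x+h/\eps)$ is nearly independent of
$x$, and conclude by Gaussian isoperimetry and the Cameron--Martin formula. The
work lies in making this uniform in $h$, which is done along finite dimensional
approximations of $\Psi$; see \cite[Chap.~5]{Led96} and the account in
\cite[Sec.~2]{Aug}.

\item (Weak Convergence) Pannier \cite{Pan} treats chaos series with values in
a space of continuous functions. He uses a variational representation,
estimates on multiple integrals against randomly shifted noise, and a tightness
criterion.
\end{itemize}

In this article we follow the second method and show that its hard step can be
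done in one line, for all degrees simultaneously. Put $\sigma=\sqrt{1-\eps^2}$.
By Mehler's formula, $\delta_\eps\hat\fL$ has a version
\[
  Z_\eps(x)=\int_E F_\eps(\eps x+\sigma y)\dd\mu(y),
\]
where $F_\eps$ converges in $L^2$ to the top order part of $\hat\fL$. Moving
$x$ by the large vector $\sigma h/\eps$ has the same effect as moving the
integration variable $y$ by $h$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:intro}
  \big\|Z_\eps(x+\tfrac{\sigma}{\eps}h)-\fL(h)\big\|_\bE
  \le e^{\|h\|_\sH^2/2}\,D_\eps(x)
  \qquad\text{for all }x\in E,\ h\in\sH,
\end{equation}
where $D_\eps$ does not depend on $h$ and tends to $0$ in $L^2$. Each of the
two large deviation bounds follows from \eqref{eq:intro} in a few lines. The
translated chaos is never expanded, and no auxiliary LDP or rate function
appears. The only Gaussian inputs are the textbook facts listed in
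Subsection~\ref{subsec:classical}, none of which concerns chaos.

\begin{rem}[Origin of the ingredients]
The theorem and its framework are those of \cite{CF}. The passage from a
uniform translation estimate to an LDP is due to Borell and Ledoux. The use of
the Ornstein--Uhlenbeck semigroup as a large deviation scaling appears in
Qian--Xu \cite{QX}, who prove an LDP for Brownian martingales by approximation,
hypercontractivity and Lyons' continuity theorem. Combining a Cameron--Martin
shift with H\"older's inequality under the Mehler integral is a standard way to
prove Wang's dimension free Harnack inequality \cite{Wan97} in the Gaussian
case; cf.\ \cite{ORW}. Our contribution is the observation that this
computation yields \eqref{eq:intro}, and with it the whole theorem. We have not
seen this argument elsewhere.
\end{rem}

\paragraph{Outline of the article:}
Section~\ref{sec:setup} fixes notation and recalls the definition of an AWMS.
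Section~\ref{sec:LDP} contains the proof of the LDP (Theorem~\ref{thm:main}).
Sections~\ref{sec:Fernique} and~\ref{sec:BU} are complements: they give the
Fernique estimate and a short proof of the consistency lemma behind the
Bottom-Up construction of \cite{CF}. Appendix~\ref{app:conc} proves the
concentration inequality we use, so that the isoperimetric theorem is not
needed either.

\section{Technical Setup}\label{sec:setup}

Throughout, $B$ denotes a real separable Banach space. We write $L^2(B)$ for
the Bochner space $L^2(E,\mu;B)$ and $\|\cdot\|_2$ for its norm. Bounded
continuous maps $E\to B$ are dense in $L^2(B)$, because simple functions are
dense and $\mu$ is regular. A family $(\nu_\eps)$ of Borel probability measures
on $B$ satisfies an \textbf{LDP with good rate function} $J:B\to[0,\infty]$ if
the sets $\{J\le a\}$, $a<\infty$, are compact and
\[
 \limsup_{\eps\downarrow0}\eps^2\log\nu_\eps(C)\le-\inf_C J,\qquad
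 \liminf_{\eps\downarrow0}\eps^2\log\nu_\eps(O)\ge-\inf_O J
\]
for all closed $C\subseteq B$ and all open $O\subseteq B$.

\subsection{Classical Setup}\label{subsec:classical}

Let $\mu$ be a centred Gaussian measure on a real separable Banach space $E$,
with Cameron--Martin space $i:\sH\hookrightarrow E$. Full support is not
assumed. Put $\sH_r:=\{h\in\sH:\|h\|_\sH\le r\}$, and let
$\underline h\in L^2(\bbR)$ be the centred Gaussian variable of variance
$\|h\|_\sH^2$ associated with $h\in\sH$. For $\eps\in(0,1)$ we always write
$\sigma:=\sqrt{1-\eps^2}$. We use four classical facts.

\begin{enumerate}
\item[(G1)] (Stability) Under $\mu\otimes\mu$, the vector $\eps x+\sigma y$ has
law $\mu$.

\item[(G2)] (Compactness, \cite[Sec.~3.2]{Bog98}) Each ball $\sH_r$ is compact
in $E$.

\item[(G3)] (Cameron--Martin formula, \cite[Sec.~2.4]{Bog98}) For $h\in\sH$,
the law of $y+h$ under $\mu$ has $\mu$-density
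$f_h=\exp(\underline h-\frac12\|h\|_\sH^2)$.

\item[(G4)] (Concentration) If $A,A'\subseteq E$ are Borel sets with
$\mu(A)\ge\frac12$ and $A'\cap(A+\sH_\rho)=\emptyset$, then
$\mu(A')\le\exp(2\rho-\frac12\rho^2)$.
\end{enumerate}

Fact (G4) is a weak form of the Gaussian isoperimetric inequality \cite{Bor75};
a direct proof is given in Appendix~\ref{app:conc}.

For $F\in L^2(B)$ define the \textbf{$S$-transform}
\[
  SF(h):=\int_E F(y+h)\dd\mu(y)=\int_E F f_h\dd\mu,\qquad h\in\sH .
\]
Since $\|f_h\|_2=e^{\|h\|_\sH^2/2}$, the Cauchy--Schwarz inequality shows that
these integrals converge absolutely and that
\begin{equation}\label{eq:CS}
  \|SF(h)\|_B\le e^{\|h\|_\sH^2/2}\,\|F\|_2 .
\end{equation}
For a Borel map $F:E\to B$ define the \textbf{Mehler average}
\begin{equation}\label{eq:U}
  U_\eps F(x):=\int_E F(\eps x+\sigma y)\dd\mu(y)
\end{equation}
wherever the integral converges absolutely, and put $U_\eps F(x):=0$ elsewhere.
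By Fubini's theorem this is a Borel map, defined at every point of $E$. By (G1)
and Jensen's inequality, $U_\eps$ induces a linear contraction of $L^2(B)$. It
is the Ornstein--Uhlenbeck semigroup at time $\log(1/\eps)$.

\subsection{Ambient Space and Proxy-Restriction}

The following notions are those of \cite[Secs.~2 and~3]{CF}. An \textbf{ambient
space} $(\calT,\bE,[\cdot],\calN)$ is a finite direct sum
$\bE=\bigoplus_{\tau\in\calT}E_\tau$ of separable Banach spaces, with integer
degrees $[\tau]\ge1$ and a set $\calN\subseteq\calT$ of symbols of degree one.
We write $\pi$ for the projection onto $E:=\bigoplus_{\tau\in\calN}E_\tau$, and
\[
  \|\bx\|_\bE:=\sum_\tau\|\bx_\tau\|_{E_\tau},\qquad
  \hn{\bx}:=\sum_\tau\|\bx_\tau\|_{E_\tau}^{1/[\tau]},\qquad
  \delta_\eps\bx:=\sum_\tau\eps^{[\tau]}\bx_\tau .
\]
The norm and the homogeneous distance $\hn{\cdot}$ induce the same topology, so
an LDP for one is an LDP for the other.

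Choose $\ell_j\in E^*$ such that $(i^*\ell_j)_j$ is an orthonormal basis of
$\sH$. The $\ell_j$ are then independent standard Gaussians. Let $\He_n$ be the
Hermite polynomials, given by
$e^{\lambda u-\lambda^2/2}=\sum_n\He_n(u)\lambda^n/n!$, and put
$H_\alpha:=\prod_j\He_{\alpha_j}(\ell_j)$ for finitely supported multi-indices
$\alpha$. The \textbf{$k$-th homogeneous chaos} $\calP^{(k)}(B)$ is the closed
linear span in $L^2(B)$ of the maps $H_\alpha b$ with $|\alpha|=k$ and $b\in B$.

\begin{defn}[Graded Chaos and Proxy-Restriction]
The space $\calP^{(\le[\calT])}(\bE)$ consists of the elements of $L^2(\bE)$ of
the form
\begin{equation}\label{eq:chaos}
  \Psi=\sum_{\tau\in\calT}\sum_{k=0}^{[\tau]}\Psi_{\tau,k},
  \qquad \Psi_{\tau,k}\in\calP^{(k)}(E_\tau).
\end{equation}
The \textbf{top order part} of $\Psi$ is
$\Psi^\circ:=\sum_\tau\Psi_{\tau,[\tau]}$, and its \textbf{proxy-restriction}
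is $\overline\Psi:=S\Psi^\circ:\sH\to\bE$.
\end{defn}

\begin{defn}[{Abstract Wiener Model Space, \cite[Def.~3.1]{CF}}]\label{def:AWMS}
An \textbf{AWMS} $((\calT,\bE,[\cdot],\calN),\sbH,\bmu,\fL,\hat\fL)$ is an
ambient space together with
\begin{enumerate}[(1)]
\item a Borel probability measure $\bmu$ on $\bE$ whose projection
$\mu:=\pi_*\bmu$ is centred Gaussian, with Cameron--Martin space $\sH$;
\item a continuous \textbf{skeleton lift} $\fL:\sH\to\bE$ with image $\sbH$,
such that $\pi\circ\fL=\id_\sH$ and each component $\fL_\tau$ is the
restriction of a $[\tau]$-linear map to the diagonal;
\item a \textbf{full lift} $\hat\fL\in\calP^{(\le[\calT])}(\bE)$ with law $\bmu$
and proxy-restriction $\fL$, such that $\pi\circ\hat\fL=\id_E$ almost surely.
\end{enumerate}
\end{defn}

\begin{exmp}[Running Example]
Let $\mu$ be the standard Gaussian measure on $E=\sH=\bbR$, let $\bE=\bbR^2$
with degrees $1$ and $2$, and let $\hat\fL(x)=(x,x^2)$. Then
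$\hat\fL^\circ(x)=(x,x^2-1)$ and $\fL(h)=(h,h^2)$.
\end{exmp}

\section{Large Deviations}\label{sec:LDP}

\begin{thm}[{LDP for AWMS, \cite[Thm.~4.1]{CF}}]\label{thm:main}
For every abstract Wiener model space, the measures $(\delta_\eps)_*\bmu$
satisfy an LDP on $\bE$ with good rate function
\begin{equation}\label{eq:rate}
  \sJ(\bx)=\begin{cases}
     \frac12\|\pi(\bx)\|_\sH^2,&\bx\in\sbH,\\
     +\infty,&\bx\notin\sbH.
  \end{cases}
\end{equation}
\end{thm}

The proof has three steps.
\begin{enumerate}
\item Write the dilated lift as a Mehler average $U_\eps F_\eps$, with $F_\eps$
convergent in $L^2$ (Lemma~\ref{lem:Mehler}).
\item Estimate all Cameron--Martin shifts of such an average
(Lemma~\ref{lem:shift}).
\item Read off the large deviation bounds (Proposition~\ref{prop:LDP}).
\end{enumerate}
The chaos assumption and the grading are used in the first step only.

\begin{lem}[Dilation as a Mehler Average]\label{lem:Mehler}
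For $\Psi$ as in \eqref{eq:chaos}, put
$F_\eps:=\sum_{\tau}\sum_{k\le[\tau]}\eps^{[\tau]-k}\Psi_{\tau,k}$. Then
$\delta_\eps\Psi=U_\eps F_\eps$ almost surely for each $\eps\in(0,1)$, and
$F_\eps\to\Psi^\circ$ in $L^2(\bE)$ as $\eps\downarrow0$.
\end{lem}

\begin{proof}
If $\xi$ is a standard Gaussian, then
$\mathbb E\,e^{\lambda(\eps u+\sigma\xi)-\lambda^2/2}
=e^{\eps\lambda u-(\eps\lambda)^2/2}$. Comparing powers of $\lambda$ gives
Mehler's formula $\mathbb E\,\He_n(\eps u+\sigma\xi)=\eps^n\He_n(u)$. By
independence, $U_\eps(H_\alpha b)=\eps^{|\alpha|}H_\alpha b$. As $U_\eps$ is
linear and continuous, it acts on $\calP^{(k)}(E_\tau)$ as multiplication by
$\eps^k$. Hence
$U_\eps F_\eps=\sum_{\tau,k}\eps^{[\tau]}\Psi_{\tau,k}=\delta_\eps\Psi$. The
convergence is clear, since the sum defining $F_\eps$ is finite.
\end{proof}

\begin{exmp}[Running Example continued]
Here $F_\eps(y)=(y,\,y^2-1+\eps^2)=(y,\,y^2-\sigma^2)$, and indeed
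$U_\eps F_\eps(x)=(\eps x,\eps^2x^2)$.
\end{exmp}

\begin{lem}[Shift Estimate]\label{lem:shift}
Let $F_\eps,F:E\to B$ be square integrable Borel maps with $F_\eps\to F$ in
$L^2(B)$. Define the Borel function $D_\eps:E\to[0,\infty]$ by
\[
  D_\eps(x)^2:=\int_E\|F_\eps(\eps x+\sigma y)-F(y)\|_B^2\dd\mu(y).
\]
Then $\|D_\eps\|_2\to0$ as $\eps\downarrow0$, and for every $x\in E$ and every
$h\in\sH$,
\begin{equation}\label{eq:shift}
  \big\|U_\eps F_\eps(x+\tfrac{\sigma}{\eps}h)-SF(h)\big\|_B
  \le e^{\|h\|_\sH^2/2}\,D_\eps(x).
\end{equation}
\end{lem}

\begin{proof}
We may assume $D_\eps(x)<\infty$, so that $G(y):=F_\eps(\eps x+\sigma y)$
belongs to $L^2(B)$. Since
\[
  \eps\big(x+\tfrac{\sigma}{\eps}h\big)+\sigma y=\eps x+\sigma(y+h),
\]
the integral defining $U_\eps F_\eps(x+\frac\sigma\eps h)$ is the absolutely
convergent integral $SG(h)$. Thus \eqref{eq:shift} is \eqref{eq:CS} applied to
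$G-F$.

Next let $g:E\to B$ be bounded and continuous. By (G1) and the triangle
inequality in $L^2(\mu\otimes\mu;B)$,
\[
  \|D_\eps\|_2\le\|F_\eps-g\|_2
  +\|g(\eps x+\sigma y)-g(y)\|_{L^2(\mu\otimes\mu;B)}+\|g-F\|_2 .
\]
The middle term tends to $0$ by dominated convergence. Hence
$\limsup_{\eps\downarrow0}\|D_\eps\|_2\le2\|F-g\|_2$, which can be made
arbitrarily small.
\end{proof}

\begin{rem}[Choice of version]
When $\dim\sH=\infty$, changing a map on a null set can change its supremum
over a ball of Cameron--Martin shifts at almost every point. A uniform
translation estimate therefore requires a suitable version.
Formula~\eqref{eq:U} supplies one: there is no exceptional set in
\eqref{eq:shift}.
\end{rem}

\begin{prop}[LDP for Mehler Averages]\label{prop:LDP}
If $F_\eps\to F$ in $L^2(B)$, then the laws of $Z_\eps:=U_\eps F_\eps$ satisfy
an LDP on $B$ with good rate function
\[
  J(b):=\inf\big\{\tfrac12\|h\|_\sH^2:h\in\sH,\ SF(h)=b\big\},
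  \qquad\inf\emptyset:=\infty .
\]
\end{prop}

\begin{proof}
Fix Borel representatives of $F_\eps$ and $F$; the law of $Z_\eps$ does not
depend on this choice. Given $r\ge0$ and $\eta>0$, put
$A_\eps:=\{D_\eps\le\eta e^{-r^2/2}\}$. By Lemma~\ref{lem:shift} and
Chebyshev's inequality, for all small $\eps$,
\begin{equation}\label{eq:good}
  \mu(A_\eps)\ge\tfrac34
  \qquad\text{and}\qquad
  \big\|Z_\eps(x+\tfrac\sigma\eps h)-SF(h)\big\|_B\le\eta
  \quad\text{for all }x\in A_\eps,\ h\in\sH_r .
\end{equation}

\smallskip
\textit{Compact sublevel sets}: If $g:E\to B$ is bounded and continuous, then
$Sg$ is continuous for the topology of $E$, by dominated convergence. By
\eqref{eq:CS}, $SF$ is a uniform limit of such maps on each $\sH_r$. So $SF$ is
continuous on the compact set $\sH_r\subseteq E$, and $SF(\sH_r)$ is compact.
This image is contained in $\{J\le r^2/2\}$. Conversely, if $J(b)\le r^2/2$,
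then the nested non-empty compact sets $\{h\in\sH_{r'}:SF(h)=b\}$, $r'>r$, have
a common point, which lies in $\sH_r$. Thus $\{J\le r^2/2\}=SF(\sH_r)$.

\smallskip
\textit{Upper bound}: Let $C\subseteq B$ be closed. We may assume $\inf_CJ>0$.
Take $r>0$ with $r^2/2<\inf_CJ$. The compact set $SF(\sH_r)$ does not meet $C$,
so its distance from $C$ exceeds some $\eta>0$. By \eqref{eq:good}, for small
$\eps$ the Borel set $\{Z_\eps\in C\}$ does not meet
$A_\eps+\sH_{\sigma r/\eps}$. Hence (G4) gives
\[
  \eps^2\log\mu(Z_\eps\in C)\le2\eps\sigma r-\tfrac12\sigma^2r^2
  \longrightarrow-\tfrac12r^2 .
\]
Now let $r^2/2$ increase to $\inf_CJ$.

\smallskip
\textit{Lower bound}: Let $O\subseteq B$ be open and let $h\in\sH$ satisfy
$SF(h)\in O$. Take $r:=\|h\|_\sH$, and take $\eta>0$ such that $O$ contains the
closed $\eta$-ball around $SF(h)$. By \eqref{eq:good}, for small $\eps$ the set
$\{Z_\eps\in O\}$ contains $A_\eps+\frac\sigma\eps h$. Moreover
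$\mu(A_\eps\cap\{\underline h\le0\})\ge\frac14$, as $\underline h$ is symmetric.
Hence (G3) gives
\[
  \mu(Z_\eps\in O)\ge
  \int_{A_\eps}\exp\Big(-\frac\sigma\eps\underline h
       -\frac{\sigma^2r^2}{2\eps^2}\Big)\dd\mu
  \ge\frac14\exp\Big(-\frac{r^2}{2\eps^2}\Big).
\]
So $\liminf_{\eps\downarrow0}\eps^2\log\mu(Z_\eps\in O)\ge-\frac12\|h\|_\sH^2$,
and it remains to take the supremum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:Mehler} with $\Psi=\hat\fL$, the measure
$(\delta_\eps)_*\bmu$ is the law of $U_\eps F_\eps$, where
$F_\eps\to\hat\fL^\circ$ in $L^2(\bE)$. By Definition~\ref{def:AWMS},
$S\hat\fL^\circ=\fL$. Proposition~\ref{prop:LDP} therefore gives the LDP with
good rate function $\bx\mapsto\inf\{\frac12\|h\|_\sH^2:\fL(h)=\bx\}$. The
equation $\fL(h)=\bx$ has no solution if $\bx\notin\sbH$. If $\bx\in\sbH$, its
only solution is $h=\pi(\bx)$, because $\pi\circ\fL=\id_\sH$. This is
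\eqref{eq:rate}.
\end{proof}

\begin{rem}[Other special cases]
Taking $B=E$ and $F_\eps=\id_E$ in Proposition~\ref{prop:LDP} recovers
Schilder's theorem. On classical Wiener space one may also take $B=C[0,1]$ and
let $F_\eps=F$ be the path of a square integrable Brownian martingale. This
lies in $L^2(B)$ by Doob's inequality, and we recover the LDP of
\cite[Thm.~1.1]{QX}.
\end{rem}

\section{Fernique Estimate}\label{sec:Fernique}

As in \cite{CF}, Gaussian tails follow from the upper bound. We include the
deduction for completeness.

\begin{thm}[{Fernique Estimate for AWMS, \cite[Thm.~5.3]{CF}}]
For every AWMS, the constant
$\eta_0:=\inf\{\frac12\|h\|_\sH^2:h\in\sH,\ \hn{\fL(h)}=1\}$ belongs to
$(0,\infty]$. For $0\le\eta<\eta_0$ we have
\[
  c_\eta:=\int_\bE e^{\eta\hn{\bx}^2}\dd\bmu(\bx)<\infty
  \qquad\text{and}\qquad
  \bmu(\hn{\bx}\ge t)\le c_\eta e^{-\eta t^2},\quad t\ge0 .
\]
\end{thm}

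\begin{proof}
Since $\fL$ is continuous and $\fL(0)=0$, we have $\eta_0>0$. Since
$\hn{\fL(\lambda h)}=\lambda\hn{\fL(h)}$ for $\lambda\ge0$, the infimum of $\sJ$
over the closed set $\{\hn{\cdot}\ge1\}$ is $\eta_0$. Theorem~\ref{thm:main}
with $\eps=1/t$ gives
$\limsup_{t\to\infty}t^{-2}\log\bmu(\hn{\bx}\ge t)\le-\eta_0$. Hence
$c_\eta=1+\int_0^\infty2\eta te^{\eta t^2}\bmu(\hn{\bx}\ge t)\dd t$ is finite,
and Markov's inequality gives the tail bound.
\end{proof}

\section{Bottom-Up Construction}\label{sec:BU}

The Bottom-Up construction \cite[Thm.~3.7]{CF} obtains the full lift as a limit
of continuous lifts of regularised noise. Its main step, \cite[Lem.~3.8]{CF},
identifies the proxy-restriction of this limit by a computation with Hermite
expansions. The shift estimate makes that computation unnecessary. The
hypotheses below are satisfied by all Bottom-Up data.

\begin{prop}[Consistency of the Two Lifts]
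Let $\sK\supseteq\sH$ be a Banach space, and let $\fM:\sK\to\bE$ be continuous
with $\fM(\eps\,\cdot)=\delta_\eps\fM$ for $\eps>0$. Let $\Phi_m:E\to\sK$ be
bounded linear maps with $\Phi_mh\to h$ in $\sK$ for each $h\in\sH$. Suppose
that the maps $\Psi^m:=\fM\circ\Phi_m$ belong to $\calP^{(\le[\calT])}(\bE)$
and converge in probability to $\Psi$. Then
$\Psi\in\calP^{(\le[\calT])}(\bE)$ and $\overline\Psi=\fM|_\sH$.
\end{prop}

To upgrade convergence in probability we use, in this proof only, the classical
moment comparison $\|X\|_{L^4(\mu;B)}\le c_n\|X\|_2$ for
$X\in\sum_{k\le n}\calP^{(k)}(B)$, with $c_n$ depending only on $n$; see
\cite[Lem.~3]{FV07}.

\begin{proof}
1) Fix $m$ and $h\in\sH$, and apply Lemmas~\ref{lem:Mehler} and~\ref{lem:shift}
to $\Psi^m$. Shifts by elements of $\sH$ preserve null sets. So for each $\eps$
and almost every $x$,
\[
  \big\|\Psi^m(\eps x+\sigma h)-\overline{\Psi^m}(h)\big\|_\bE
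  =\big\|\delta_\eps\Psi^m(x+\tfrac\sigma\eps h)-\overline{\Psi^m}(h)\big\|_\bE
  \le e^{\|h\|_\sH^2/2}D_\eps(x).
\]
As $\eps\downarrow0$, the right side tends to $0$ in probability, while
$\Psi^m(\eps x+\sigma h)\to\Psi^m(h)$ for every $x$ by continuity. Hence
$\overline{\Psi^m}(h)=\Psi^m(h)=\fM(\Phi_mh)$.

2) Let $n:=\max_\tau[\tau]$. For $X=\Psi^m-\Psi^{m'}$ and $\eta>0$, the
Cauchy--Schwarz inequality and the moment comparison give
\[
  \|X\|_2^2\le\eta^2+c_n^2\,\|X\|_2^2\;\mu(\|X\|_\bE>\eta)^{1/2}.
\]
Thus $(\Psi^m)$ is Cauchy in $L^2(\bE)$. On $\sum_{k\le n}\calP^{(k)}(E_\tau)$,
the projection onto the $k$-th summand is the bounded operator $p_k(U_{1/2})$,
where $p_k$ is a polynomial with $p_k(2^{-j})=1_{\{j=k\}}$ for $0\le j\le n$.
So every component $\Psi^m_{\tau,k}$ converges in $L^2$. It follows that
$\Psi\in\calP^{(\le[\calT])}(\bE)$ and that $(\Psi^m)^\circ\to\Psi^\circ$ in
$L^2$. By \eqref{eq:CS} and part 1),
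$\overline\Psi(h)=\lim_m\fM(\Phi_mh)=\fM(h)$.
\end{proof}

\appendix
\section*{Appendix}

\section{Gaussian Concentration}\label{app:conc}

We prove (G4) by the argument of B.~Maurey \cite{Mau91}, with unequal weights.
It rests on the Pr\'ekopa--Leindler inequality (see e.g.\
\cite[Sec.~2.2]{Led01}): if $t\in(0,1)$ and $f,g,w\ge0$ are Borel functions on
a Euclidean space with $w(tu+(1-t)v)\ge f(u)^tg(v)^{1-t}$ for all $u,v$, then
$\int w\ge(\int f)^t(\int g)^{1-t}$.

\begin{lem}[Separated Sets]
If $A,A'\subseteq E$ are Borel sets with $A'\cap(A+\sH_\rho)=\emptyset$, then
\[
  \mu(A')^t\mu(A)^{1-t}\le e^{-t(1-t)\rho^2/2},\qquad t\in(0,1).
\]
In particular, \textup{(G4)} holds.
\end{lem}

\begin{proof}
By inner regularity we may assume that $A$ and $A'$ are compact. The compact
set $Q:=A'-A-\sH_\rho$ does not contain $0$, so it is covered by finitely many
sets $\{\lambda_j\ne0\}$ with $\lambda_j\in E^*$. The map
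$\Lambda:=(\lambda_1,\dots,\lambda_N)$ then has no zero in $Q$. Let
$V\subseteq\sH$ be the span of the $i^*\lambda_j$, and let $\gamma$ be the
standard Gaussian measure on $V$, with density $\varphi$. Under both $\gamma$
and $\mu$, the vector $\Lambda$ is centred Gaussian with covariance
$\langle i^*\lambda_j,i^*\lambda_k\rangle_\sH$. The closed sets
$A_V:=V\cap\Lambda^{-1}(\Lambda A)$ and $A'_V:=V\cap\Lambda^{-1}(\Lambda A')$
therefore satisfy $\gamma(A_V)\ge\mu(A)$ and $\gamma(A'_V)\ge\mu(A')$.

If $u\in A'_V$ and $v\in A_V$, then $\|u-v\|_\sH>\rho$, for otherwise $\Lambda$
would have a zero in $Q$. Since
\[
  \varphi(tu+(1-t)v)=\varphi(u)^t\varphi(v)^{1-t}\,e^{t(1-t)\|u-v\|_\sH^2/2},
\]
the Pr\'ekopa--Leindler inequality applies to $f=1_{A'_V}\varphi$,
$g=1_{A_V}\varphi$ and $w=e^{-t(1-t)\rho^2/2}\varphi$. This proves the stated
inequality.

Finally, (G4) is trivial for $\rho\le1$. For $\rho>1$ and $\mu(A)\ge\frac12$,
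the choice $t=1/\rho$ gives
$\mu(A')\le2^{\rho-1}e^{\rho/2-\rho^2/2}\le e^{2\rho-\rho^2/2}$.
\end{proof}

\end{document}
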